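**A fibered face for cluster equivalent algebras**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a $\tau_2$-finite algebra of global dimension $\le 2$. We attach to $A$ a Laurent polynomial $\Delta_A$, an equivariant form of its Coxeter polynomial. We show that the derived category of any algebra cluster equivalent to $A$ is determined by an integral point of an open polyhedron read off from $\Delta_A$. Hence only finitely many Coxeter polynomials occur in a cluster equivalence class. If $\Delta_A$ is nondegenerate, the class splits into finitely many derived equivalence classes, and their number has an explicit bound.

## Introduction

The generalized cluster category $\mathcal C_A$ of an algebra $A$ of global dimension $\le2$ was introduced in [Am09]. It depends only on $\mathcal D^b(A)$ but does not determine it. In [Am], two algebras having the stable category $\underline{\mathsf{Sub}}\,\Lambda_w$ as cluster category are shown to be derived equivalent by means of an explicit tilting module. Behind that result lies a general question: how many derived categories can share one cluster category?

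Amiot and Oppermann related cluster equivalence to gradings [AO10]. They answered the question when the cluster category comes from a tree or from a quiver of type $\widetilde A$ [AO13]. Surface algebras were studied by Amiot and Grimeland [AG]. Pan recently proved that cluster equivalent $\tau_2$-finite algebras always carry gradings with equivalent graded derived categories [Pan]. These results leave open which gradings occur for a general algebra, and we know of no earlier general bound on the number of derived equivalence classes.

This paper gives such a bound. Let $A$ have $n$ simple modules, and let $H\cong\mathbb Z^r$ be the character group of a maximal torus of its outer automorphism group. From the graded Cartan matrix we form a polynomial $\Delta_A\in\mathbb Z[H][t]$. Our main result (Theorem 2.3) assigns to each algebra $B$ cluster equivalent to $A$ a homomorphism $\mu\colon H\to\mathbb Z$. This homomorphism determines $\mathcal D^b(B)$, and
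$$0<i+\mu(h)<n\quad\text{for every monomial } t^ih\neq 1,t^n \text{ of }\Delta_A .$$
At most $(n-1)^r$ Coxeter polynomials can therefore occur. If the monomials of $\Delta_A$ span $H$ rationally, at most $(n-1)^r$ derived equivalence classes occur. We have not been able to remove this last hypothesis. Example 5.4 shows that it can fail, although we know no cluster equivalence class containing infinitely many derived equivalence classes.

The statement is modelled on the fibered faces of Thurston [Th] and on their relation to the Alexander polynomial [McM]. The cluster category plays the role of a 3-manifold, and $\mathcal D^b(B)$ that of a fibre. One-variable determinants of this kind appear in the theory of quiver mutation in [FN] and [Ca]. We use Pan's comparison of Calabi–Yau completions (Theorem 1.1), and the idea of making two torus actions commute on a minimal model is also taken from [Pan]. What is new is the multivariable invariant and the inequalities it imposes.

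Section 1 collects the background. Section 2 defines $\Delta_A$ and states the main result. In Section 3 we construct $\mu$, and in Section 4 we prove the inequalities by computing one determinant in two ways. Section 5 contains examples.

## 1. Background: Calabi–Yau completions and gradings

We work over $k=\mathbb C$. Algebras are finite dimensional and basic, and modules are right modules. An arrow $i\to j$ lies in $e_iAe_j$. We write $D=\operatorname{Hom}_k(-,k)$.

### 1.1. Generalized cluster categories

Let $A$ have global dimension $\le2$, and let $\Theta$ be a cofibrant resolution of the bimodule complex $R\!\operatorname{Hom}_{A^e}(A,A^e)[2]$. The functor $-\otimes_A\Theta$ is inverse to $\mathbb S_2=\mathbb S[-2]$, where $\mathbb S$ is the Serre functor. The 3-Calabi–Yau completion [Ke] is the tensor dg algebra
$$\Gamma_A=\bigoplus_{i\ge0}\Theta^{\otimes_A i}.$$
We call $i$ the *tensor degree*. The algebra $A$ is *$\tau_2$-finite* if $H^0\Gamma_A$ is finite dimensional. In that case every $H^p\Gamma_A$ is finite dimensional, it vanishes for $p>0$, and $\mathcal C_A\simeq\operatorname{per}\Gamma_A/\mathcal D_{fd}\Gamma_A$ is Hom-finite [Am09, Ke].

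Two algebras of global dimension $\le 2$ are *cluster equivalent* if their generalized cluster categories are $k$-linearly triangle equivalent. If one of them is $\tau_2$-finite, so is the other.

An object of $\operatorname{per}R$ is *two-term* if it is the cone of a morphism in $\operatorname{add}R$. The following result rests on [HK] and on the noncommutative Mather–Yau theorem of [HZ].

**Theorem 1.1** ([Pan, §§5, 7]). *Let $A$ and $B$ be cluster equivalent $\tau_2$-finite algebras of global dimension $\le2$. Then there is a two-term silting object $N\in\operatorname{per}\Gamma_B$ whose derived endomorphism dg algebra is quasi-isomorphic to $\Gamma_A$.*

### 1.2. Graded dg algebras

Let $G$ be a free abelian group of finite rank, and let $R$ be a dg algebra with an additional $G$-grading. We write $\operatorname{per}^GR$ for the graded perfect derived category. We write $\mathcal D^G_{fd}R$ for the category of graded dg modules with finite dimensional total cohomology. The shift $X\langle g\rangle$ moves degree $0$ to degree $g$. A homomorphism $\lambda\colon G\to G'$ gives a $G'$-graded dg algebra $\lambda_*R$. We use three standard facts.

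- **(G1)** For $X$ perfect, $\operatorname{Hom}(\lambda_*X,\lambda_*Y)=\bigoplus_{g\in\ker\lambda}\operatorname{Hom}(X,Y\langle g\rangle)$. In particular, two graded lifts of a perfect object with finite dimensional local endomorphism ring differ by a shift.
- **(G2)** Suppose that $M\in\operatorname{per}^GR$ generates $\operatorname{per}R$ after forgetting the grading. Then $R$ and the graded derived endomorphism algebra of $M$ are *graded Morita equivalent*: their graded derived categories are equivalent, compatibly with the shifts, with $\operatorname{per}^G$ and with $\mathcal D^G_{fd}$.
- **(G3)** A $G$-graded finite dimensional algebra has a complete set of primitive orthogonal idempotents of degree $0$ [GG].

Give $\Gamma=\Gamma_B$ the tensor grading, and regard $X\in\mathcal D^b(B)$ as a $\Gamma$-module concentrated in tensor degree $0$. There is a triangle
$$X\otimes_B\Theta\otimes_B\Gamma\langle1\rangle\longrightarrow X\otimes_B\Gamma\longrightarrow X\longrightarrow\qquad(1.1)$$
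It shows that $\mathcal D^{\mathbb Z}_{fd}\Gamma\subset\operatorname{per}^{\mathbb Z}\Gamma$. The next statement is well known, and we include the short proof.

**Proposition 1.2.** *The functor $X\mapsto X\otimes_B\Gamma$ induces a triangle equivalence $\mathcal D^b(B)\simeq\operatorname{per}^{\mathbb Z}\Gamma/\mathcal D^{\mathbb Z}_{fd}\Gamma$.*

*Proof.* Each $Y\in\mathcal D^{\mathbb Z}_{fd}\Gamma$ fits into a triangle $Y_{\ge0}\to Y\to Y_{<0}\to$, obtained by truncating in the tensor degree. Let $P=X\otimes_B\Gamma$ and $P'=X'\otimes_B\Gamma$. Then $\operatorname{Hom}(P,P')=\operatorname{Hom}(X,X')$ and $\operatorname{Hom}(P,Y_{<0})=0$.

For $Z\in\mathcal D^b(B)$ and $j\ge0$, the triangle (1.1) identifies $R\!\operatorname{Hom}(Z\langle j\rangle,P')$ with the fibre of
$$R\!\operatorname{Hom}_B(Z,X'\otimes\Theta^{j})\to R\!\operatorname{Hom}_B(Z\otimes\Theta,X'\otimes\Theta^{j+1}).$$
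This map is invertible because $\Theta$ is. Hence $R\!\operatorname{Hom}(Y_{\ge0},P')=0$.

A morphism $P\to P'$ that factors through $Y$ thus factors through $Y_{\ge0}$, so it is zero. In a fraction $P\to P''\leftarrow P'$ whose denominator has cone $Y$, we may replace $Y$ by $Y_{<0}$. The map $P\to P''$ then lifts to $P'$. So the functor is fully faithful.

Its image is thick, since $\mathcal D^b(B)$ is idempotent complete. The image contains $\Gamma$, and by (1.1) it is stable under $\langle\pm1\rangle$. Hence the functor is dense. ∎

## 2. The equivariant Coxeter polynomial

From now on $A$ is connected and $\tau_2$-finite of global dimension $\le2$, with primitive idempotents $e_1,\dots,e_n$.

### 2.1. Definition

Let $\mathbb T$ be a maximal torus of the group of automorphisms of $A$ fixing each $e_i$. Its character group $L$, written multiplicatively, grades $A$. The torus $\mathbb T$ contains the torus $\mathbb I$ of conjugations by the units $\sum c_ie_i$. Let $H\subset L$ be the group of characters trivial on $\mathbb I$, and let $r$ be its rank.

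The graded Cartan matrix is
$$C_{ij}=\sum_{h\in L}\dim(e_iAe_j)_h\,h.$$
Its inverse $K$ is given by
$$K_{ij}=\sum_{p,h}(-1)^p\dim\operatorname{Ext}^p_A(S_i,S_j\langle h\rangle)\,h .$$
For a matrix $U$ over a group ring, $U^\dagger$ denotes the transpose with every group element inverted.

**Lemma 2.1.** *Let $B$ be an algebra of global dimension $\le2$, graded by a free abelian group. Then its graded Cartan matrix has determinant $1$.*

*Proof.* By [DR], $B$ is quasi-hereditary. We prove the claim for quasi-hereditary algebras by induction on the number of simples. Choose a heredity ideal $Be_lB$ with $e_l$ primitive of degree $0$. Then $e_lBe_l=k$ and $Be_l\otimes_k e_lB\cong Be_lB$. Hence $C_{ll}=1$, and $B/Be_lB$ has graded Cartan matrix $(C_{ij}-C_{il}C_{lj})_{i,j\ne l}$. This Schur complement has the same determinant as $C$. ∎

**Definition 2.2.** The *equivariant Coxeter polynomial* of $A$ is
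$$\Delta_A=\det(K-tK^\dagger)=\det(1-t\,CK^\dagger).$$

The torus $\mathbb I$ acts on the entry $(i,j)$ through the character $c_i/c_j$. So $\Delta_A$ lies in $\mathbb Z[H][t]$. Its constant term is $1$, and
$$\Delta_A^\dagger=(-t)^{-n}\Delta_A.\qquad(2.1)$$
Setting all $h$ equal to $1$ gives $\chi_A(-t)$, where $\chi_A$ is the Coxeter polynomial.

We say that $\Delta_A$ is *nondegenerate* if the elements $h$ occurring in it generate a subgroup of finite index in $H$. For $\mu\in\operatorname{Hom}(H,\mathbb Z)$, let $\Delta_A^\mu(t)$ be the result of substituting $t^{\mu(h)}$ for $h$. Put
$$P_A=\{\mu\in\operatorname{Hom}(H,\mathbb R)\;:\;0<i+\mu(h)<n\ \text{ for every monomial } t^ih\ne1,t^n\text{ of }\Delta_A\}.$$
This open polyhedron contains $0$. It is bounded exactly when $\Delta_A$ is nondegenerate.

### 2.2. Main result

**Theorem 2.3.** *To every algebra $B$ of global dimension $\le2$ that is cluster equivalent to $A$, one can attach $\mu_B\in\operatorname{Hom}(H,\mathbb Z)$ so that the following hold.*

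1. *If $\mu_B=\mu_{B'}$, then $B$ and $B'$ are derived equivalent.*
2. $\chi_B(-t)=\Delta_A^{\mu_B}(t)$.
3. $\mu_B\in P_A$.

**Corollary 2.4.** *Consider the algebras of global dimension $\le 2$ that are cluster equivalent to $A$.*

- (a) *They have at most $(n-1)^r$ distinct Coxeter polynomials.*
- (b) *If $\Delta_A$ is nondegenerate, they form at most $(n-1)^r$ derived equivalence classes.*
- (c) *If $0$ is the only integral point of $P_A$, they are all derived equivalent to $A$.*
- (d) *If $A$ is fractionally Calabi–Yau, they all have the Coxeter polynomial of $A$.*

*Proof.* Among the elements $h$ occurring in $\Delta_A$, choose a maximal independent family $h_1,\dots,h_{r'}$. By (3), each $\mu_B(h_j)$ takes at most $n-1$ values. These values determine $\Delta_A^{\mu_B}$, and they determine $\mu_B$ when $r'=r$. This gives (a) and (b). Part (c) is immediate from (1) and (3).

For (d), suppose that a power of $\Theta$ is isomorphic to a suspension of the bimodule $A$. The centre of $A$ is local. By (G1) the isomorphism can therefore be chosen homogeneous, of some degree $c\in L$. The matrix $CK^\dagger$ represents $\mathbb S^{-1}$ on the graded Grothendieck group, so one of its powers is the scalar $\pm c^{\pm1}$. Its determinant is $1$, hence $c=1$. Its eigenvalues are thus roots of unity, and $\Delta_A\in\mathbb Z[t]$. Now apply (2). ∎

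## 3. Construction of the grading

Call a dg algebra $R$ *finite* if $H^pR$ is finite dimensional for all $p$ and zero for $p>0$. The $L$-grading of $A$ induces one on $\Theta$. Hence $\Gamma=\Gamma_A$ is graded by $G=t^{\mathbb Z}\times L$, where $t$ records the tensor degree.

### 3.1. Comparing two gradings

**Lemma 3.1.** *Let $R_1$ and $R_2$ be finite $\mathbb Z$-graded dg algebras that are quasi-isomorphic as ungraded dg algebras. Then there is a $\mathbb Z^2$-graded dg algebra which, for $j=1,2$, is graded quasi-isomorphic to $R_j$ with respect to its $j$-th grading.*

*Proof.* Choose graded minimal $A_\infty$-models of $R_1$ and $R_2$, ignoring units. They are isomorphic as ungraded $A_\infty$-algebras. So their bar constructions can be identified with a single dg coalgebra $\mathfrak B$. The two gradings become actions $\rho_1,\rho_2$ of $\mathbb G_m$ on $\mathfrak B$.

The cogenerators of $\mathfrak B$ lie in cohomological degrees $\le-1$ and are finite dimensional in each degree. Hence $\mathfrak B^{\ge-m}$ is a finite dimensional dg subcoalgebra for each $m$. Its automorphism group is linear algebraic. By the conjugacy of maximal tori, it contains an element $g$ such that $g\rho_2g^{-1}$ commutes with $\rho_1$ on $\mathfrak B^{\ge -m}$.

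The existence of such a $g$ on all of $\mathfrak B$ is a countable system of polynomial equations in countably many unknowns, namely the entries of $g$ and $g^{-1}$. We have just seen that each finite subsystem has a solution. Since $\mathbb C$ is uncountable and algebraically closed, the whole system has one.

Thus $\rho_1$ and $g\rho_2g^{-1}$ define a $\mathbb Z^2$-grading on $\mathfrak B$. Its cobar construction $\Omega$ is a non-unital $\mathbb Z^2$-graded dg algebra. For the $j$-th grading it is graded quasi-isomorphic to $R_j$. Adjoining a unit gives $\Omega^+\simeq k\times R_j$. So the derived endomorphism algebra of the graded $\Omega^+$-module $\Omega$ is a unital dg algebra with the required properties. ∎

**Lemma 3.2.** *Let $R$ be a $\mathbb Z$-graded dg algebra that is quasi-isomorphic to $\Gamma$ as an ungraded dg algebra. Then $R$ is graded quasi-isomorphic to $\lambda_*\Gamma$ for some homomorphism $\lambda\colon G\to\mathbb Z$.*

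*Proof.* By Lemma 3.1 we may assume that $R$ has a further grading $R=\bigoplus R_i$, compatible with the given one, for which it is graded quasi-isomorphic to $\Gamma$ with the tensor grading. We may discard the acyclic components $R_i$ with $i<0$.

The dg algebra $R_0$ is graded quasi-isomorphic to $A$ with some $\mathbb Z$-grading. By (G3) and the conjugacy of maximal tori, an automorphism of $A$ carries this grading to the one given by a homomorphism $\mu\colon L\to\mathbb Z$. Up to isomorphism, $\Theta$ is unchanged when both actions are twisted by an automorphism of $A$. So $R_1$ corresponds to a graded lift of the bimodule complex $\Theta$.

As $\Theta$ is invertible, its endomorphism ring is the centre of $A$, which is local. By (G1), this lift is $(\mu_*\Theta)\langle s\rangle$ for some $s\in\mathbb Z$.

Multiplication maps the derived tensor algebra of $R_1$ over $R_0$ to $R$. This map respects both gradings. It is a quasi-isomorphism because the corresponding map for $\Gamma$ is one. Hence $R\simeq\lambda_*\Gamma$, where $\lambda(t^ih)=si+\mu(h)$. ∎

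### 3.2. Lifting two-term objects

The following is a form of the familiar fact that rigid objects are gradable; compare [AO10, Pan].

**Lemma 3.3.** *Let $R$ be a finite dg algebra graded by a free abelian group $G'$ of finite rank. Every two-term object $M\in\operatorname{per}R$ with $\operatorname{Hom}(M,M[1])=0$ has a lift to $\operatorname{per}^{G'}R$.*

*Proof.* Write $M$ as the cone of $f\colon P_1\to P_0$. We may view $f$ as a map of projective $H^0R$-modules, and by (G3) we may grade $P_0$ and $P_1$.

Let $\mathbb T'$ be the torus with character group $G'$, and put $\mathcal G=\operatorname{Aut}P_1\times\operatorname{Aut}P_0$. The group $\mathcal G\rtimes\mathbb T'$ acts on $\operatorname{Hom}(P_1,P_0)$. The vanishing of $\operatorname{Hom}(M,M[1])$ says that the $\mathcal G$-orbit of $f$ is open. An open orbit is unique, so it is stable under $\mathbb T'$. The stabilizer of $f$ in $\mathcal G\rtimes\mathbb T'$ therefore maps onto $\mathbb T'$.

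The kernel of this map is the unit group of the endomorphism algebra of the complex $f$, and so it is connected. Hence a maximal torus of the stabilizer maps onto $\mathbb T'$ with kernel a torus, and this surjection splits. A splitting defines new gradings on $P_0$ and $P_1$ for which $f$ has degree $0$. The graded cone of $f$ lifts $M$. ∎

**Proposition 3.4.** *Let $B$ be cluster equivalent to $A$, and give $\Gamma_B$ the tensor grading. There exist $\lambda\colon G\to\mathbb Z$ and a graded Morita equivalence*
$$F\colon\operatorname{per}^{\mathbb Z}\Gamma_B\xrightarrow{\ \sim\ }\operatorname{per}^{\mathbb Z}\lambda_*\Gamma$$
*such that the ungraded object underlying $M=F(\Gamma_B)[1]$ is a two-term silting object of $\operatorname{per}\Gamma$.*

*Proof.* Take $N$ as in Theorem 1.1, and grade it by Lemma 3.3. By Lemma 3.2, its graded derived endomorphism algebra is graded quasi-isomorphic to some $\lambda_*\Gamma$. Now (G2) provides $F$ with $F(N)=\lambda_*\Gamma$. Since $N$ is two-term silting with respect to $\Gamma_B$, the object $\Gamma_B[1]$ is two-term silting with respect to $N$. ∎

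In particular, $B$ also has $n$ simple modules.

## 4. Computation of the determinant

### 4.1. The Euler matrix

Let $R$ be a finite $G'$-graded dg algebra with $H^0R$ basic and $\mathcal D^{G'}_{fd}R\subset\operatorname{per}^{G'}R$. For $X$ perfect and $Y\in\mathcal D^{G'}_{fd}R$, put
$$\chi(X,Y)=\sum_{p,g}(-1)^p\dim\operatorname{Hom}(X,Y\langle g\rangle[p])\,g\ \in\ \mathbb Z[G'].$$
The simple modules $S_i$, placed in degree $0$, form a $\mathbb Z[G']$-basis of $K_0(\mathcal D_{fd}^{G'}R)$. Let $E(R)$ be the matrix $(\chi(S_i,S_j))$.

**Lemma 4.1.** *The determinant of $E(R)$ is invariant under graded Morita equivalence. Moreover $E(\lambda_*R)=\lambda(E(R))$ for every homomorphism $\lambda$ defined on $G'$.*

*Proof.* A graded Morita equivalence replaces $E(R)$ by $UE(R)U^\dagger$, where $U$ is invertible over $\mathbb Z[G']$. Then $\det U=\pm g$ for some $g\in G'$, so $\det U\cdot\det U^\dagger=1$. The second assertion follows from (G1). ∎

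**Lemma 4.2.** *We have $E(\Gamma)=K-tK^\dagger$. Likewise $E(\Gamma_B)=K_B-tK_B^{T}$, where $K_B$ is the inverse of the ordinary Cartan matrix of $B$. Furthermore, $\operatorname{Hom}_{\Gamma_B}(S_i,S_j\langle m\rangle[p])=0$ unless $m\in\{0,1\}$.*

*Proof.* Apply $R\!\operatorname{Hom}(-,S_j\langle m\rangle)$ to the triangle (1.1) for $X=S_i$. For $m=0$ the result is $R\!\operatorname{Hom}_B(S_i,S_j)$. For $m=1$ it is
$$R\!\operatorname{Hom}_B(\mathbb S_2^{-1}S_i,S_j)[-1]\cong DR\!\operatorname{Hom}_B(S_j,S_i)[-3].$$
For all other $m$ it is zero. The same computation applies to $A$, where it respects the $L$-grading. ∎

### 4.2. Proof of Theorem 2.3

Take $\lambda$, $F$ and $M$ from Proposition 3.4. Write $\lambda(t^ih)=si+\mu(h)$, and define $\mu_B=\mu|_H$. We also write $t$ for the generator of the grading group of $\Gamma_B$.

*Step 1: $s=1$.* By Lemma 4.2,
$$E(\lambda_*\Gamma)^\dagger=-t^{-s}E(\lambda_*\Gamma)\qquad\text{and}\qquad E(\Gamma_B)^\dagger=-t^{-1}E(\Gamma_B).$$
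These two nonzero matrices are related by $E\mapsto UEU^\dagger$. Hence $s=1$.

*Step 2: proof of (2).* Lemmas 4.1 and 4.2 give
$$\Delta_A^{\mu_B}(t)=\det E(\lambda_*\Gamma)=\det E(\Gamma_B)=\chi_B(-t).$$

*Step 3: proof of (3).* This does not follow from (2), since monomials of $\Delta_A$ may cancel under the substitution. We therefore compute $\Delta_A$ itself in the basis provided by $B$.

Let $M_i=F(e_i\Gamma_B)[1]$. By Lemma 3.3, the underlying ungraded object of $M_i$ has a lift $\widehat M_i\in\operatorname{per}^G\Gamma$. By (G1), $\lambda_*\widehat M_i$ is a shift of $M_i$. As $\lambda(t)=1$, we can shift $\widehat M_i$ by a power of $t$ so that $\lambda_*\widehat M_i\cong M_i$.

Let $\widehat\Gamma$ be the $G$-graded derived endomorphism algebra of $\bigoplus\widehat M_i$. It is graded Morita equivalent to $\Gamma$ by (G2), so
$$\det E(\widehat\Gamma)=\Delta_A.$$
Moreover $\lambda_*\widehat\Gamma$ is graded quasi-isomorphic to $\Gamma_B$, compatibly with the idempotents. By (G1) and the last assertion of Lemma 4.2,
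$$E(\widehat\Gamma)=E_0+E_1,$$
where every monomial occurring in $E_j$ has $\lambda$-degree $j$. Expanding the determinant, we see that all monomials of $\Delta_A$ have $\lambda$-degree between $0$ and $n$. The part of $\lambda$-degree $0$ is $\det E_0$.

The cohomology of $\widehat\Gamma$ vanishes in negative $\lambda$-degrees. In $\lambda$-degree $0$ it is the algebra $B$, now graded by $\ker\lambda$. Let $\widehat C$ be the graded Cartan matrix of $B$ for this grading. In $K_0(\operatorname{per}^G\widehat\Gamma)$ we have
$$[S_i]=\sum_jE(\widehat\Gamma)_{ij}\,[e_j\widehat\Gamma].$$
Taking graded Euler characteristics of the cohomology in $\lambda$-degree $0$ gives $E_0\widehat C=1$. By Lemma 2.1, $\det E_0=1$.

Thus $1$ is the only monomial of $\Delta_A$ of $\lambda$-degree $0$. By (2.1), $t^n$ is the only one of $\lambda$-degree $n$. Since $\lambda(t^ih)=i+\mu_B(h)$ for $h\in H$, this says that $\mu_B\in P_A$.

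*Step 4: proof of (1).* By Proposition 1.2, the equivalence $F$ gives
$$\mathcal D^b(B)\simeq\operatorname{per}^{\mathbb Z}\lambda_*\Gamma\,/\,\mathcal D^{\mathbb Z}_{fd}\lambda_*\Gamma .$$
Suppose that $B'$ gives rise to $\lambda'$ and $\mu'$, with $\mu'|_H=\mu|_H$. By Step 1, $\lambda(t)=\lambda'(t)=1$, and $\mu'-\mu$ is a cocharacter of $\mathbb I$. So there are integers $m_1,\dots,m_n$ such that the two gradings differ by $m_i-m_j$ on $e_i\Gamma e_j$.

Hence $\lambda'_*\Gamma$ is the graded endomorphism algebra of a sum of shifts of the modules $e_i\lambda_*\Gamma$. By (G2) the two quotient categories are equivalent, and so $\mathcal D^b(B)\simeq\mathcal D^b(B')$. ∎

## 5. Examples

**5.1. Acyclic quivers.** Let $A=kQ$ with $Q$ connected and acyclic. The torus $\mathbb T$ rescales the arrows, and $H=H_1(Q,\mathbb Z)$. In the matrix $K-tK^\dagger$, an arrow $a$ contributes $-a$ in its own direction and $ta^{-1}$ in the opposite one.

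Let $\gamma$ be a simple cycle of the underlying graph, with $p$ arrows traversed forwards and $q$ backwards. In the expansion of the determinant, the terms of weight $\gamma$ consist of $\gamma$ itself, of fixed vertices, and of arrows traversed there and back. So $t^q\gamma$ occurs with coefficient $\pm1$, and so does $t^p\gamma^{-1}$. Therefore $\Delta_A$ is nondegenerate, and
$$-q<\mu(\gamma)<p\qquad\text{for all }\mu\in P_A.$$
For a tree this recovers the uniqueness theorem of [AO13]. For $\widetilde A_{p,q}$ it gives at most $p+q-1$ classes. The exact classification in [AO13] has fewer classes in general, so not every integral point of $P_A$ comes from an algebra.

**5.2. Tensor products.** Let $A=kQ\otimes kQ'$, with $Q$ as above and $Q'$ a Dynkin quiver with $m$ vertices. This algebra has global dimension $\le2$. It is $\tau_2$-finite because $\tau^{-1}$ is nilpotent on $\operatorname{mod}kQ'$.

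The Künneth formula gives $HH^1(A)=HH^1(kQ)$. So the torus of $kQ$ remains maximal modulo inner automorphisms, and $H=H_1(Q,\mathbb Z)$. The matrix $CK^\dagger$ of $A$ is the tensor product of those of the two factors. Hence
$$\Delta_A(t)=\prod_\zeta\Delta_{kQ}(\zeta t),$$
where $\zeta$ runs through the $m$ eigenvalues of the matrix for $Q'$. The Newton polytope of $\Delta_A$ is thus $m$ times that of $\Delta_{kQ}$, and $P_A=P_{kQ}$.

The cluster equivalence class of $A$ therefore contains finitely many derived equivalence classes, with a bound independent of $Q'$. Suppose that $Q$ is a tree with multiple arrows allowed. Then $0$ is the only integral point of $P_A$, and every algebra of global dimension $\le 2$ cluster equivalent to $kQ\otimes kQ'$ is derived equivalent to it.

**5.3. The example of [Am, §5].** Up to the convention for composing arrows, this algebra has arrows $a_{ij}\colon i\to j$ for $ij=12,23,24,34,35,45,46,56$. Its relations are
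$$a_{12}a_{23},\qquad a_{24}a_{45}-a_{23}a_{35},\qquad a_{35}a_{56}-a_{34}a_{46}.$$
Here $H=y^{\mathbb Z}$. Modulo $\mathbb I$, we may give weight $y$ to $a_{24},a_{35},a_{46}$ and weight $1$ to the other arrows. Then
$$K=\begin{pmatrix}1&-1&1&0&0&0\\0&1&-1&-y&y&0\\0&0&1&-1&-y&y\\0&0&0&1&-1&-y\\0&0&0&0&1&-1\\0&0&0&0&0&1\end{pmatrix},$$
$$\Delta_A=1-t^2+t^3-t^4+t^6+y^{-1}(t-t^2)+y\,(t^5-t^4).$$
The integral points of $P_A$ are $\mu(y)=0,-1,-2,-3$. So at most four derived equivalence classes of algebras of global dimension $\le2$ have this category $\underline{\mathsf{Sub}}\,\Lambda_w$ as cluster category.

**5.4. A degenerate case.** Let $A$ have arrows $a,a'\colon1\to2$, $b\colon2\to3$, $b'\colon2\to4$ and $c\colon3\to4$, with relations $ab$ and $a'b'$. This is a surface algebra of the torus with one boundary component, as in [AG].

Now $H\cong\mathbb Z^2$. Give $a'$ and $b'$ the weights $x$ and $y$, and the other arrows weight $1$. One finds $\operatorname{tr}(CK^\dagger)=-1$ and $\det(K-K^\dagger)=4$. By (2.1),
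$$\Delta_A=(1+t)(1+t^3),$$
which involves neither $x$ nor $y$. Theorem 2.3 shows that all algebras cluster equivalent to $A$ have the same Coxeter polynomial, but it gives no bound on their derived equivalence classes. Whether Corollary 2.4(b) has a finiteness analogue for every degenerate $\Delta_A$ remains open.
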